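# Sharpness of the random-cluster phase transition by induction on edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the random-cluster model with $q\ge1$ has a sharp phase transition on slabs, and more generally on quasi-transitive graphs of subexponential growth. The proof rests on one inequality for finite graphs, which compares lowering the edge weight with penalising the volume of a cluster. We prove it by deleting and contracting an edge. The only outside input is the FKG inequality.

## 1. Introduction

### The theorem

Fix $q\ge1$, and let $G=(V,E)$ be a finite graph. A configuration is a set $\omega\subseteq E$ of open edges. Its clusters are the vertex sets of the components of $(V,\omega)$. For $A\subseteq V$, let $C_A$ be the union of the clusters that meet $A$, and let $k_A$ be the number of clusters that do not. Write $C_w=C_{\{w\}}$. For $p\in(0,1)$, the random-cluster measure with the set $A$ wired is
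$$
\phi^A_{G,p}(\omega)\ \propto\ \Big(\frac p{1-p}\Big)^{|\omega|}q^{k_A(\omega)} .
$$
When $|A|\le1$, this is the free measure $\phi^0_{G,p}$. Square brackets denote expectations.

Let $\mathbb G$ be a locally finite graph with an infinite component. Assume that it is quasi-transitive, meaning that its automorphism group has finitely many vertex orbits. Let $d$ be its graph distance and $\Delta$ its maximal degree.

Let $\Lambda_n(u)$ be the subgraph induced by the ball of radius $n$ around $u$, and let $\partial\Lambda_n(u)$ be the sphere of radius $n$. Write $\phi^1_{\Lambda_n(u),p}$ for the measure on $\Lambda_n(u)$ with this sphere wired. The free and wired infinite-volume measures are $\phi_p^0$ and $\phi^1_p$. All edges are closed when $p=0$ and open when $p=1$. Set
$$
\theta(p)=\max_w\phi^0_p(|C_w|=\infty),\qquad p_c=\sup\{p\in[0,1]:\theta(p)=0\}.
$$

**Theorem 1.** *Suppose that balls of radius $n$ in $\mathbb G$ have $e^{o(n)}$ vertices.*

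*(a) If $p<p_c$, there is $c>0$ such that, for all vertices $u,v$ and all $n\ge0$,*
$$
\phi^1_{\Lambda_n(u),p}\big(u\leftrightarrow\partial\Lambda_n(u)\big)\le e^{-cn}
\qquad\text{and}\qquad
\phi^1_p(u\leftrightarrow v)\le e^{-c\,d(u,v)} .
$$

*(b) If $p>p_c$, there is $\phi^0_p$-almost surely an infinite cluster.*

This contains the main theorem of Manolescu and Raoufi [MR, Theorem 1.1]. There $\mathbb G=\mathcal G\times S$ is a slab, where $\mathcal G$ is a doubly periodic planar lattice and $S$ is a finite graph. The group $\mathbb Z^2$ acts on the slab by translations, with finitely many orbits of vertices and edges. Hence the Euclidean distance $|u-v|$ is at most a constant times $d(u,v)$, and balls have $O(n^2)$ vertices. We do not need planarity, or the reflection and rotation symmetries assumed in [MR].

### Previous results

Sharpness for $q=1$ is due to Menshikov [Me] and to Aizenman and Barsky [AB]. For $q=2$ it is due to Aizenman, Barsky and Fernández [ABF]. Duminil-Copin and Tassion [DT] gave short proofs of both cases. For all $q\ge1$, it was proved on the square lattice in [BD], on symmetric planar lattices in [DM], and on slabs in [MR].

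The simplest proof I know for all $q\ge1$ is that of Duminil-Copin, Raoufi and Tassion [DRT], which applies to all quasi-transitive graphs. It has four parts:

1. an extension of the OSSS decision-tree inequality to monotonic measures;
2. revealment bounds for a family of decision trees;
3. the derivation of a system of differential inequalities;
4. an analytic lemma that extracts sharpness from this system.

To obtain the statement of [MR] from it, one must also identify the free and wired critical points. Hutchcroft [Hu] gave a variant for the cluster volume, again based on OSSS. Recent extensions such as [PV] also use OSSS.

For $q=1$, Vanneuville [V1, V2] found proofs by stochastic comparison, inspired by work of Russo [R]. In [V2] he shows that slightly lowering $p$ has more effect than weighting the measure by $e^{-h|C_u|}$, that is, conditioning $C_u$ to avoid a ghost field. Both papers report that he did not succeed in extending the method to other models, and [V1] names the random-cluster model explicitly.

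### What is new

Theorem 1 is known, and the contribution here is its proof. The idea of comparing with a volume-penalised measure, one edge at a time, is Vanneuville's. To my knowledge, the following two points are new.

- **The comparison holds for every $q\ge1$** (Lemma 2). The obstacle for $q>1$ is that the probability of an edge depends on distant connections, which the penalty affects. We never estimate this effect. The relevant connection is an increasing event on a graph with one edge fewer, so the induction hypothesis already controls it.
- **The comparison holds for the cluster of any wired set, although its hypothesis concerns only the free measure.** We therefore pass directly from the absence of free percolation to wired exponential decay.

The proof uses no decision-tree inequality, sharp-threshold theorem, differential inequality, crossing estimate or uniqueness theorem for infinite-volume measures. It occupies Sections 2 and 3. Unlike [DRT], it needs subexponential growth for the finite-volume wired bound, which is no restriction for slabs.

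### Standard facts

We use three textbook facts [G, Chapters 3 and 4]. The appendix recalls why they hold on general graphs. The symbol $\preceq$ denotes stochastic domination, and edges outside a subgraph count as closed.

**(F1)** If $A\subseteq B$, then $\phi^A_{G,p}\preceq\phi^B_{G,p}$. If $H$ is a subgraph of $G$, then $\phi^0_{H,p}\preceq\phi^0_{G,p}$.

**(F2)** Under $\phi^A_{G,p}$, any $m$ given edges are all closed with probability at least $(1-p)^m$.

**(F3)** The measure $\phi^0_p$ is automorphism-invariant and tail-trivial, and it dominates $\phi^0_{G,p}$ for every finite subgraph $G$ of $\mathbb G$. The restriction of $\phi^1_p$ to $\Lambda_n(u)$ is dominated by $\phi^1_{\Lambda_n(u),p}$.

We write $G-e$ for $G$ with the edge $e$ deleted, and $G-U$ for the subgraph induced by $V\setminus U$.

## 2. The comparison lemma

**Lemma 2.** *Let $G=(V,E)$ be a finite graph, let $0<p<r<1$, and let $h>0$. Put $y=p/(1-p)$ and $x=r/(1-r)$. Suppose that*
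$$
\phi^0_{G,r}\big[e^{-h|C_w|}\big]\ \ge\ y/x\qquad\text{for all }w\in V. \tag{1}
$$
*Then, for every $A\subseteq V$ and every increasing function $F$ on subsets of $V$,*
$$
\phi^A_{G,p}\big[F(C_A)\big]\ \le\ \frac{\phi^A_{G,r}\big[F(C_A)\,e^{-h|C_A|}\big]}{\phi^A_{G,r}\big[e^{-h|C_A|}\big]} . \tag{2}
$$

**Proof.** The two sides of (2) are the expectations of $F(C_A)$ under the probability measures
$$
\mu^A_G(\omega)\propto y^{|\omega|}q^{k_A(\omega)}
\qquad\text{and}\qquad
\nu^A_G(\omega)\propto x^{|\omega|}q^{k_A(\omega)}e^{-h|C_A(\omega)|}.
$$
By (F1), every subgraph of $G$ also satisfies (1). We use induction on $|E|$, for all $A$ and $F$ at once.

If no edge joins $A$ to $V\setminus A$, then $C_A=A$ and (2) is an equality. Otherwise, choose an edge $e=vw$ with $v\in A$ and $w\notin A$, and set
$$
H=G-e,\qquad B=A\cup\{w\},\qquad a=\mu^A_G(e\text{ is open}),\qquad b=\nu^A_G(e\text{ is open}).
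$$

*Reduction to $a\le b$.* For a configuration $\eta$ on $H$, we have $k_A(\eta\cup\{e\})=k_B(\eta)$ and $C_A(\eta\cup\{e\})=C_B(\eta)$. Conditioning on the state of $e$ therefore gives
$$
\begin{aligned}
\mu^A_G[F(C_A)]&=(1-a)\,\mu^A_H[F(C_A)]+a\,\mu^B_H[F(C_B)],\\
\nu^A_G[F(C_A)]&=(1-b)\,\nu^A_H[F(C_A)]+b\,\nu^B_H[F(C_B)].
\end{aligned}
$$
Apply the induction hypothesis to both terms in the second line, and subtract the first line:
$$
\nu^A_G[F(C_A)]-\mu^A_G[F(C_A)]\ \ge\ (b-a)\Big(\mu^B_H[F(C_B)]-\mu^A_H[F(C_A)]\Big).
$$
The last factor is nonnegative, by (F1) and because $C_A\subseteq C_B$. So it suffices to show that $a\le b$.

*Proof that $a\le b$.* For $U\subseteq V$, let $g(U)=1$ if $w\in U$, and $g(U)=1/q$ otherwise. The function $g$ is increasing because $q\ge1$.

Adding $e$ to a configuration on $H$ multiplies $q^{k_A}$ by $g(C_A)$ and increases $|C_A|$ by $|C_w\setminus C_A|$, where the clusters are those before $e$ is added. Hence
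$$
\frac a{1-a}=y\,\mu^A_H\big[g(C_A)\big],
\qquad
\frac b{1-b}=x\,\nu^A_H\big[g(C_A)\,e^{-h|C_w\setminus C_A|}\big]. \tag{3}
$$

Condition $\nu^A_H$ on $C_A=U$. We claim that the conditional mean of $e^{-h|C_w\setminus C_A|}$ is at least $y/x$. If $w\in U$, this mean equals $1$.

Suppose instead that $w\notin U$. The conditioning closes all edges between $U$ and its complement, fixes the penalty $e^{-h|C_A|}$, and places no constraint on the edges of $H-U$. Moreover, $k_A$ equals the number of clusters in $H-U$. So the configuration on $H-U$ has the free law $\phi^0_{H-U,r}$, and the claim is (1) for this subgraph.

By (3), the claim, and the induction hypothesis for the function $g$,
$$
\frac b{1-b}\ \ge\ y\,\nu^A_H\big[g(C_A)\big]\ \ge\ y\,\mu^A_H\big[g(C_A)\big]\ =\ \frac a{1-a}. \qquad\blacksquare
$$

## 3. Proof of Theorem 1

If $p>p_c$, then $\theta(p)>0$ by the definition of $p_c$. The existence of an infinite cluster is a tail event, so (b) follows from (F3).

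For (a), the case $p=0$ is trivial, so let $0<p<p_c$. Choose $r>p$ with $\theta(r)=0$. We have $r<1$ because $\theta(1)=1$. Define $y<x$ as in Lemma 2.

**Step 1: the cluster of a wired set has linear size.** As $h\downarrow0$,
$$
\min_w\phi^0_r\big[e^{-h|C_w|}\big]\ \longrightarrow\ 1-\theta(r)\ >\ y/x, \tag{4}
$$
since there are finitely many vertex orbits. Fix $h>0$ for which this minimum is at least $y/x$. By (F3), every finite subgraph $G$ of $\mathbb G$ satisfies (1).

Apply Lemma 2 with $F(U)=e^{h|U|}$. We have $C_A=A$ whenever the at most $\Delta|A|$ edges touching $A$ are closed, so (F2) gives
$$
\phi^A_{G,p}\big[e^{h|C_A|}\big]\ \le\ \frac1{\phi^A_{G,r}\big[e^{-h|C_A|}\big]}\ \le\ \frac{e^{h|A|}}{(1-r)^{\Delta|A|}}\ =\ e^{hK|A|}, \tag{5}
$$
where $K=1+\frac\Delta h\log\frac1{1-r}$. By Jensen's inequality,
$$
\phi^A_{G,p}\big[|C_A|\big]\le K|A|
\qquad\text{for every finite subgraph $G$ and every $A\subseteq V(G)$.} \tag{6}
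$$

**Step 2: linear size implies exponential decay.** This step is in the spirit of Hammersley's argument for $q=1$ [Ha]. Fix $G=(V,E)$ and $A$. Let $L_j$ be the set of vertices at distance exactly $j$ from $A$ in the open graph $(V,\omega)$, and put
$$
T_j=\sum_{i\ge j}\phi^A_{G,p}\big[|L_i|\big].
$$

Explore $L_0,\dots,L_j$ by breadth-first search. This reveals exactly the edges touching $U=L_0\cup\dots\cup L_{j-1}$. Every open edge leaving $U$ ends in $L_j$, and every vertex of $L_j$ is already connected to $A$. So, if $\eta$ is the configuration on $G-U$, then
$$
k_A(\omega)=k_{L_j}(\eta)\qquad\text{and}\qquad\bigcup_{i\ge j}L_i=C_{L_j}(\eta).
$$
The first identity shows that $\eta$ has conditional law $\phi^{L_j}_{G-U,p}$. Applying (6) to this measure and averaging, we get
$$
T_j\ \le\ K\,\phi^A_{G,p}\big[|L_j|\big]\ =\ K\,(T_j-T_{j+1}).
$$
Thus $T_{j+1}\le(1-1/K)\,T_j$. Since $T_0\le K|A|$, it follows that $T_n\le K|A|e^{-n/K}$.

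Now take $G=\Lambda_n(u)$ and $A=\partial\Lambda_n(u)$. If $u\in C_A$, then $u\in L_i$ for some $i\ge n$. Therefore
$$
\phi^1_{\Lambda_n(u),p}\big(u\leftrightarrow\partial\Lambda_n(u)\big)\ \le\ K\,|\partial\Lambda_n(u)|\,e^{-n/K}.
$$
By subexponential growth, this probability is at most $e^{-n/(2K)}$ for all large $n$, uniformly in $u$. By (F2), it is also at most $1-(1-p)^\Delta<1$ for every $n\ge1$. Together these give the first bound in (a), for some $c>0$ and all $n$.

Finally, if $d(u,v)=n$, then $u\leftrightarrow v$ implies that $u$ is connected to $\partial\Lambda_n(u)$ inside $\Lambda_n(u)$. So the second bound in (a) follows from the first and (F3). $\blacksquare$

## 4. Further consequences

Step 1 does not use the growth assumption. It also gives the exponential volume tail of [Hu], and it extends to all $q\ge1$ the mean-field bound proved in [DT] for $q=1$. Linear lower bounds with other constants appear in [DRT, Hu].

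**Corollary 3.** *The following hold without any growth assumption on $\mathbb G$.*

*(i) If $p<p_c$, then $\phi^0_p(|C_u|\ge n)$ decays exponentially in $n$.*

*(ii) If $r>p_c$, then $\displaystyle\theta(r)\ge\frac{r-p_c}{r(1-p_c)}$.*

**Proof.** Take $A=\{u\}$ in (5), apply Markov's inequality, and let $G\uparrow\mathbb G$. The event $\{|C_u|\ge n\}$ depends on finitely many edges, so
$$
\phi^0_p(|C_u|\ge n)\le e^{h(K-n)}.
$$
This proves (i).

For (ii), we may assume $r<1$. Step 1 used only the inequality $y/x<1-\theta(r)$ in (4). So every $p>0$ satisfying this inequality obeys the last display, and hence has $\theta(p)=0$ and $p\le p_c$. It follows that
$$
(1-\theta(r))\,\frac r{1-r}\le\frac{p_c}{1-p_c},
$$
which rearranges to (ii). $\blacksquare$

**Finite-range interactions.** The proof also covers the periodic finite-range couplings $J$ of [MR, Theorem 1.2]. Take as edges the pairs $e$ with $J_e>0$. For $0<\beta<\beta'$, replace $y$ and $x$ by
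$$
y_e=e^{\beta J_e}-1\qquad\text{and}\qquad x_e=e^{\beta'J_e}-1.
$$
By convexity, $y_e/x_e\le\beta/\beta'<1$. The prefactors in (3) become $y_e$ and $x_e$, so Lemma 2 holds with $\beta/\beta'$ in place of $y/x$ in (1). In (F2), replace $1-p$ by $e^{-\beta\max J}$, and likewise for $\beta'$. Section 3 then applies as written, with orbits taken under translations.

## Appendix: the standard facts

Opening an edge multiplies the weight of a configuration by at most $p/(1-p)$. So each edge is closed with conditional probability at least $1-p$, whatever the states of the others. This gives (F2).

The FKG inequality [G, Theorem 3.8] states that, for $q\ge1$, increasing functions are positively correlated under the random-cluster measure on any finite multigraph. Identifying two vertices $s,t$ multiplies the weights by a constant times the increasing function $q^{\mathbf 1\{s\leftrightarrow t\}}$. By FKG, identifying vertices therefore increases the measure stochastically. This gives the first part of (F1).

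Given the edges outside a subgraph $H$, the law inside $H$ is a random-cluster measure with some vertices identified. It therefore dominates $\phi^0_{H,p}$, which gives the second part of (F1). If $H=\Lambda_n(u)$ lies in the interior of a larger wired domain, only vertices of $\partial\Lambda_n(u)$ can be identified, so the conditional law is dominated by $\phi^1_{\Lambda_n(u),p}$.

The same comparisons show that free measures increase and wired measures decrease along exhaustions of $\mathbb G$. Their limits $\phi^0_p$ and $\phi^1_p$ thus exist and do not depend on the exhaustion. This gives the invariance and the two dominations in (F3).

For tail triviality, let $D$ be an increasing event determined by the edges of a finite subgraph $G$. The conditional domination above gives
$$
\phi^0_p(D\cap T)\ge\phi^0_{G,p}(D)\,\phi^0_p(T)
$$
for every cylinder event $T$ determined outside $G$. By approximation, the same holds for every tail event $T$. Letting $G\uparrow\mathbb G$ gives $\phi^0_p(D\cap T)\ge\phi^0_p(D)\phi^0_p(T)$. This also holds for $T^c$, so it is an equality. The events $D$ form a generating $\pi$-system. Hence $T$ is independent of itself and has probability $0$ or $1$.
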